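\documentclass[final,leqno]{siamltex}
\usepackage{amsmath,amssymb}

\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ri}{{\rm i}}
\newcommand{\rp}{{\rm p}}
\newcommand{\rs}{{\rm s}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Inverse Elastic Scattering for a Random Source:\\ The Sharp Range of Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider time-harmonic elastic waves in dimension $d=2$ or $3$, emitted by a
microlocally isotropic Gaussian source of order $m$ and scattered by an unknown
linear load $M$. Li and Li proved that the frequency-averaged amplitude of one
realization determines the principal symbol of the covariance when $d=2$,
$M\in C^1$, and $2\le m<5/2$. We find the exact range of their formula. Let
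$M\in H^{s,p}$ with $s>-1$, $p\geq2$, and $(s+1)p>d$. The formula holds at almost
every measurement point, and determines the symbol, for $-4-2s\le m\le d+4+2s$.
It holds at each prescribed point for $-4-2s\le m\le 5+2s$. Counterexamples show
that none of the three endpoints can be improved. For $m>d-4-2s$, the load may be
random and may depend on the source in any way. The proofs use a
frequency-localized resolvent estimate and an exact identity which isolates the
obstruction at the upper endpoints.
\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{The sharp range of orders}{Inverse elastic scattering for a random source}

\section{Introduction}

Inverse source problems ask for the origin of a wave that is observed at a
distance, as in medical imaging, antenna design, and seismology. Since some
sources emit nothing at a given frequency, one works with a band of frequencies
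\cite{EV}. If the source is random, the unknowns are its statistical parameters.
They can be computed from means and correlations of the field \cite{BCL}, and
stability estimates for such data can be found in \cite{LLiW, QXZ, WXZ} and the
works cited there. These data involve many realizations of the source.

One realization is enough in the model introduced for random potentials by
Lassas, P\"aiv\"arinta, and Saksman \cite{LPS}; see also \cite{CHL}. The
covariance is a pseudo-differential operator with principal symbol
$\phi(y)|\xi|^{-m}$, and an average over frequencies replaces the expectation.
For sources in a homogeneous medium, $\phi$ was recovered from near-field
amplitudes in \cite{LHL}, and from far-field patterns, for $d-4<m\le d$, in
\cite{LLW}. Less is known when the medium scatters. For the three-dimensional
Schr\"odinger equation with far-field data, Li, Liu, and Ma \cite{LLM} allowed a
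random potential whose support is separated from that of the source. Liu and Ma
\cite{LM} removed the separation for a deterministic $C^5$ potential and $2<m<3$.
For elastic waves, the closest result is that of Li and Li \cite{LL}. They treated
$d=2$, a deterministic $C^1$ load, and $2\le m<5/2$, and they asked about three
dimensions and about random loads. In this paper we treat both, and we determine
exactly how the admissible orders depend on the regularity of the load.

Let $d\in\{2,3\}$ and $L=-\mu\Delta-(\lambda+\mu)\nabla\nabla\cdot$, where $\mu>0$
and $\lambda+\mu>0$. At the frequency $\omega\ge1$, the displacement satisfies
\begin{equation}\label{a1}
-Lu+\omega^2u-Mu=f\quad\text{in }\R^d.
\end{equation}
Put $c_\rp=(\lambda+2\mu)^{-1/2}<c_\rs=\mu^{-1/2}$ and
$\kappa_\alpha=c_\alpha\omega$ for $\alpha\in\{\rp,\rs\}$. Away from the supports
of $f$ and $M$, the fields $u_\rp=-\kappa_\rp^{-2}\nabla\nabla\cdot u$ and
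$u_\rs=u-u_\rp$ are subject to the Kupradze--Sommerfeld condition
\begin{equation}\label{a2}
\lim_{|x|\to\infty}|x|^{\frac{d-1}2}
\big(\partial_{|x|}u_\alpha-\ri\kappa_\alpha u_\alpha\big)=0.
\end{equation}
Throughout, $D$ and $U$ are nonempty bounded open sets with disjoint closures. The
field is measured in $U$, on which nothing else is imposed.

\begin{assumption}\label{A1}
The source $f$ is a centered $\R^d$-valued generalized Gaussian random function,
supported in a fixed compact subset of $D$. Its covariance $C$ is a classical
pseudo-differential operator of order $-m$, $m\in\R$, with principal symbol
$\phi(y)|\xi|^{-m}I$, where $0\le\phi\in C_0^\infty(D)$.
\end{assumption}

\begin{assumption}\label{A2}
The load $M$ is a real symmetric $d\times d$ matrix with compact support in $D$.
Its entries belong to $H^{s,p}(\R^d)$, where
\[
s>-1,\qquad 2\le p<\infty,\qquad (s+1)p>d.
\]
\end{assumption}

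We show in Section 3 that {\em the direct problem} \eqref{a1}--\eqref{a2} has a
unique solution almost surely when $m>d-4-2s$. For $m\ge-4-2s$, the displacement
in $U$ is still defined, as the mean-square limit of the displacements of
mollified sources. {\em The inverse problem} is to find $\phi$, without knowing
$M$, from the averages
\[
I_Q(x)=\frac1{Q-1}\int_1^Q\omega^{m+3-d}|u(x,\omega)|^2\,d\omega,\qquad x\in U.
\]
Define
\begin{equation}\label{a3}
T(x)=a\int_{\R^d}\frac{\phi(y)}{|x-y|^{d-1}}\,dy,\qquad
a=\frac{c_\rp^{d+1-m}+(d-1)c_\rs^{d+1-m}}{4(2\pi)^{d-1}}.
\end{equation}
The next two theorems are our main results.

\begin{theorem}\label{T1}
Let Assumptions \ref{A1} and \ref{A2} hold, and let
\[
-4-2s\le m\le d+4+2s.
\]

{\rm(a)} Almost surely, $I_Q\to T$ as $Q\to\infty$, both almost everywhere in $U$
and in $L^1(U)$. The restriction of $T$ to $U$ determines $\phi$.

{\rm(b)} If $m\le5+2s$, then for every $x\in U$ we have $I_Q(x)\to T(x)$ almost
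surely.

{\rm(c)} If $m>d-4-2s$, the null event in {\rm(a)} can be chosen independently of
$M$. Hence {\rm(a)} holds for random loads which depend on $f$ in any way.
\end{theorem}

\begin{theorem}\label{T2}
Let $s>-1$, and let $f$ satisfy Assumption \ref{A1} with $\phi\not\equiv0$. In each
case below, the stated property holds for some deterministic load $M=qI$. Here $q$
is real, has compact support in $D$, and lies in $H^{s',p}$ for some $s'>s$ and
all $2\le p<\infty$.

{\rm(a)} If $m>d+4+2s$: almost surely, $I_Q(x)\to\infty$ for almost every $x\in U$.

{\rm(b)} If $m>5+2s$ and $x\in U$ is given: $I_Q(x)\to\infty$ almost surely.

{\rm(c)} If $m<-4-2s$ and $x\in U$ is given: for every large $\omega$, the
displacements $u_\varepsilon$ of the mollified sources satisfy
$|u_\varepsilon(x,\omega)|\to\infty$ in probability as $\varepsilon\to0$.
\end{theorem}

In particular, the exact ranges for the usual classes of loads are as follows.
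\[
\begin{array}{c|c|c}
\text{load}&\text{every }x\in U&\text{almost every }x\in U\\ \hline
L^\infty&-4\le m\le5&-4\le m\le d+4\\
C^1_0\ \text{(as in \cite{LL})}&-6\le m\le7&-6\le m\le d+6\\
C_0^\infty&m\in\R&m\in\R
\end{array}
\]
The main theorem of \cite{LL} corresponds to the case $d=2$, $s=1$, $2\le m<5/2$
of Theorem \ref{T1}(b); see Remark \ref{R1} about the constant.

Loads that are independent of $f$ are covered by conditioning. For example,
suppose that the entries of $M$ are microlocally isotropic Gaussian fields of
order $m'>d-2$. Then Assumption \ref{A2} holds for each $-1<s<(m'-d)/2$ and large
$p$. So $\phi$ is recovered for $d-4-m'<m<m'+4$ if $M$ is independent of $f$, and
for $2d-4-m'<m<m'+4$ under any dependence. The supports may overlap.

The proofs do not estimate the Born series term by term. All multiple scattering is
controlled by one estimate, \eqref{c2}, which keeps track of the distance to the
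two characteristic spheres. The upper endpoints come from the identity \eqref{e4}.
It shows that a smooth source $f$ also radiates like the rougher source
$\omega^{-2}Mf$, and it yields both the positive results and the counterexamples.

Section 2 contains the preliminary estimates, and Section 3 solves the direct
problem. Section 4 studies the Born approximation. Section 5 bounds the remainder
and proves Theorem \ref{T1}. Section 6 proves Theorem \ref{T2}, and shows that for
a known load the full displacement determines $\phi$ above the range as well.
Section 7 concludes the paper.

\section{Preliminaries}

We use $\hat g(\xi)=\int e^{-\ri y\cdot\xi}g(y)dy$ and
$\la\xi\ra=(1+|\xi|^2)^{1/2}$. A symbol $c$ acts by
$g\mapsto(2\pi)^{-d}\int e^{\ri y\cdot\xi}c(y,\xi)\hat g(\xi)d\xi$. The pairing
$\la\cdot,\cdot\ra$ is bilinear, and a vector is paired with a matrix column by
column. Constants implied by $\lesssim$ may depend on $M$, but not on $\omega\ge1$
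or $x\in U$. We fix
\[
0<\delta<\min\{1,\ s+1-d/p\}
\]
and two real cutoffs. The function $\chi\in C_0^\infty(\R^d)$ equals one near
$\overline D$ and vanishes near $\overline U$. The function
$\chi_0\in C_0^\infty(D)$ equals one near the supports of $f$ and $M$.

\subsection{Sobolev spaces}

Let $H^{\sigma,p}=(1-\Delta)^{-\sigma/2}L^p(\R^d)$ and $H^\sigma=H^{\sigma,2}$.
Let $H^\sigma_D$ consist of the elements of $H^\sigma$ supported in $\overline D$.
Since $M$ has compact support and $p\ge2$, we have $M\in H^s$. For $N\ge1$, set
\[
\|g\|_{\sigma,N}=\|(N^2-\Delta)^{\sigma/2}g\|_{L^2},\qquad
\|g\|_\sigma=\|g\|_{\sigma,1}.
\]
The following lemma is a version with a parameter of the usual paraproduct
estimates \cite{Bony}.

\begin{lemma}\label{L1}
Uniformly in $N\ge1$,
\begin{align}
\|Mg\|_{\sigma,N}&\lesssim N^{-1-\delta}\|g\|_{\sigma+2,N},&&-s-2\le\sigma\le s,
\label{b1}\\
\|Mg\|_\sigma&\lesssim\|g\|_{\sigma+1-\delta},&&0\le\sigma\le s,\label{b2}\\
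\|Mg\|_s&\lesssim\|g\|_{s+2-\delta}.\label{b3}
\end{align}
The map $M:H^{\sigma+2}\to H^\sigma$ is compact for $-s-2\le\sigma\le s$.
\end{lemma}

\begin{proof}
Let $s_+=\max\{s,0\}$ and $t=s_++1-\delta$, so that $d/p<t<s+2-\delta$. We claim
that
\begin{equation}\label{b4}
\|Mg\|_{s,N}\lesssim N^{s-s_+}\|M\|_{H^{s,p}}\|g\|_{t,N}.
\end{equation}
This gives \eqref{b3}, and also \eqref{b1} and \eqref{b2} for $\sigma=s$. The other
values of $\sigma$ follow by duality and interpolation. Compactness follows by
approximating $M$ in $H^{s,p}$ by test functions.

To prove \eqref{b4}, let $\|M\|_{H^{s,p}}=1$ and $N_k=2^kN$. Let $\Pi_k$ be the
Fourier multiplier $\vartheta(\xi/N_k)$, where $\vartheta$ is smooth, equals one
for $|\xi|\le1$, and vanishes for $|\xi|\ge2$. Put $\Delta_0=\Pi_0$ and
$\Delta_k=\Pi_k-\Pi_{k-1}$. Then
\[
Mg=\sum_{k\ge3}(\Delta_kM)(\Pi_{k-3}g)+\sum_{k\ge0}(\Pi_{k+2}M)(\Delta_kg).
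\]
The $k$th term of the first sum has its spectrum in $|\xi|\sim N_k$. Let
$1/\ell=1/2-1/p$. By the H\"older, Littlewood--Paley, maximal, and Sobolev
inequalities, the norm of this sum is at most a constant times
\[
\Big\|\Big(\sum_{k\ge3}N_k^{2s}|\Delta_kM|^2\Big)^{1/2}\Big\|_{L^p}
\big\|\sup_k|\Pi_kg|\big\|_{L^\ell}
\lesssim\|g\|_{L^\ell}\lesssim N^{d/p-t}\|g\|_{t,N},
\]
and $d/p-t\le s-s_+$.

Next choose $\delta<\delta'<\min\{1,s+1-d/p\}$. Bernstein's inequality gives
$\|\Pi_{k+2}M\|_{L^\infty}\lesssim N_k^{1-\delta'}$. The $k$th term of the second
sum has its spectrum in $|\xi|\le10N_k$, so its norm is at most a constant times
\[
N^{s-s_+}N_k^{s_+}\,N_k^{1-\delta'}\,N_k^{-t}\|g\|_{t,N}
=N^{s-s_+}N_k^{\delta-\delta'}\|g\|_{t,N}.
\]
Summing over $k$ proves \eqref{b4}.
\end{proof}

\subsection{Generalized Gaussian random functions}

The kernel of $C$ has compact support. Hence $C:H^{-m/2}\to H^{m/2}$ is bounded,
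and
\begin{equation}\label{b5}
\E|\la f,\psi\ra|^2=\la C\psi,\overline\psi\ra\lesssim\|\psi\|_{-m/2}^2.
\end{equation}
Thus $\psi\mapsto\la f,\psi\ra$ extends continuously from $H^{-m/2}$ to the
square-integrable random variables. We need two more standard facts. For the first,
see \cite[Proposition 2.4]{CHL}.

\begin{lemma}\label{L2}
Almost surely, $f\in H^{\sigma,\ell}$ for all $\sigma<(m-d)/2$ and
$1<\ell<\infty$. The same holds for scalar fields of order $m$.
\end{lemma}

\begin{proof}
By \eqref{b5}, the variance of $(1-\Delta)^{\sigma/2}f$ at $y$ is at most a
constant times $\|\chi_0(1-\Delta)^{\sigma/2}\delta_y\|^2_{-m/2}$. This is bounded
and rapidly decreasing in $y$. Gaussian moments give
$\E\|f\|^\ell_{H^{\sigma,\ell}}<\infty$.
\end{proof}

\begin{lemma}\label{L3}
If $X$ is a nonzero centered Gaussian vector in a separable real Hilbert space,
then $\mathbb P(\|X\|^2\le\varepsilon\,\E\|X\|^2)\le\sqrt{e\varepsilon}$ for all
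$\varepsilon>0$.
\end{lemma}

\begin{proof}
Normalize $\E\|X\|^2=1$, and let $\lambda_j$ be the eigenvalues of the covariance.
Then $\E e^{-t\|X\|^2}=\prod_j(1+2t\lambda_j)^{-1/2}\le(2t)^{-1/2}$. Apply Markov's
inequality with $t=1/(2\varepsilon)$.
\end{proof}

\subsection{The properties of the Green tensor}

Let $P_\rp(z)=zz^\top/|z|^2$ and $P_\rs=I-P_\rp$. The radiating fundamental
solution $G_\omega$ of $L-\omega^2$ has the Fourier transform
\[
\widehat G_\omega(\xi)=\sum_\alpha
\frac{c_\alpha^2P_\alpha(\xi)}{|\xi|^2-\kappa_\alpha^2-\ri0}.
\]
In terms of the fundamental solution $\Phi_\kappa$ of the Helmholtz equation,
$G_\omega=\mu^{-1}\Phi_{\kappa_\rs}I+\omega^{-2}\nabla\nabla^\top
(\Phi_{\kappa_\rs}-\Phi_{\kappa_\rp})$. The asymptotics of the Hankel functions
give, on compact subsets of $\R^d\setminus\{0\}$,
\begin{equation}\label{b6}
\begin{split}
G_\omega(z)&=\omega^{\frac{d-3}2}\sum_\alpha e^{\ri\kappa_\alpha|z|}A_\alpha(z,\omega),\\
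A_\alpha&=\gamma\,c_\alpha^{\frac{d+1}2}|z|^{\frac{1-d}2}P_\alpha(z)+O(\omega^{-1}),
\qquad|\gamma|^2=\frac1{4(2\pi)^{d-1}}.
\end{split}
\end{equation}
Each $z$-derivative of $A_\alpha$ is bounded uniformly in $\omega\ge1$. In
particular, for large $\omega$ and all $b\in\mathbb C^d$,
\begin{equation}\label{b7}
|G_\omega(z)b|\gtrsim\omega^{\frac{d-3}2}|b|.
\end{equation}

Let $\mathcal B_\omega$ be the Fourier multiplier with the symbol
\[
\beta_\omega(\xi)=\omega^{-1}+\sum_\alpha\la|\xi|-\kappa_\alpha\ra^{-1}.
\]
We will use the elementary bounds
\begin{equation}\label{b8}
\beta_\omega(\xi)\lesssim\min\{1,\la\xi\ra/\omega\},\qquad
\int_1^\infty\beta_\omega(\xi)^2d\omega\lesssim1.
\end{equation}
The next lemma is a pointwise form of the resolvent estimates of Agmon \cite{Ag}
and the smoothing estimates of Kato \cite{Ka}. Cutting off the kernel is a device
familiar from \cite{Va}.

\begin{lemma}\label{L4}
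For $\zeta\in C_0^\infty(\R^d)$, we have
$|\widehat{\zeta G_\omega}(\xi)|\lesssim\omega(\omega+|\xi|)^{-2}\beta_\omega(\xi)$.
\end{lemma}

\begin{proof}
Let $b_\alpha(\xi)=(\omega+|\xi|)^{-1}\la|\xi|-\kappa_\alpha\ra^{-1}$. Since
$\omega+|\xi|\lesssim\omega+||\xi|-\kappa_\alpha|$, it suffices to bound
$\hat\zeta*\widehat G_\omega$ by $\sum_\alpha b_\alpha$. Choose
$\vartheta\in C_0^\infty(-c_\rp/2,c_\rp/2)$ equal to one near zero, and split the
$\alpha$th term of $\widehat G_\omega(\eta)$ by means of
$\vartheta(|\eta|-\kappa_\alpha)$.

The part containing $1-\vartheta$ is $O(b_\alpha(\eta))$. Since
$b_\alpha(\eta)\lesssim\la\xi-\eta\ra^2b_\alpha(\xi)$, its convolution with
$\hat\zeta$ is $O(b_\alpha(\xi))$. The other part contributes
$\int\Psi(\rho)(\rho-\kappa_\alpha-\ri0)^{-1}d\rho$, where
\[
\Psi(\rho)=\vartheta(\rho-\kappa_\alpha)\frac{c_\alpha^2\rho^{d-1}}{\rho+\kappa_\alpha}
\int_{\mathbb S^{d-1}}\hat\zeta(\xi-\rho\theta)P_\alpha(\theta)\,d\theta.
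\]
This integral is $O(\sup|\Psi|+\sup|\Psi'|)$. The rapid decay of $\hat\zeta$ gives
$|\Psi|+|\Psi'|\lesssim\omega^{-1}\la|\xi|-\kappa_\alpha\ra^{-2}\lesssim
b_\alpha(\xi)$.
\end{proof}

For $x\in U$, write $r=r(y)=|x-y|$. Let $A$ range over a bounded set of smooth
functions supported in ${\rm supp}\,\chi$. Integration by parts shows that the
Fourier transform of $Ae^{\ri\kappa r}$ is $O((1+|\kappa|+|\xi|)^{-n})$ for every
$n$, unless $|\kappa|/2\le|\xi|\le2|\kappa|$. Hence
\begin{equation}\label{b9}
\|Ae^{\ri\kappa r}\|_\sigma\lesssim\la\kappa\ra^\sigma,\qquad\sigma,\kappa\in\R.
\end{equation}
Let $\mathcal A$ be a classical pseudo-differential operator of order $-2\sigma$
with principal symbol $b(y)|\xi|^{-2\sigma}I$. The expansion of its action on
oscillating functions \cite[Section 18]{Sh} says that, near ${\rm supp}\,\chi$ and
for $\kappa\ge c_\rp$,
\begin{equation}\label{b10}
\mathcal A(Ae^{\pm\ri\kappa r})=\kappa^{-2\sigma}e^{\pm\ri\kappa r}(bA+\kappa^{-1}A'),
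\end{equation}
where $A'$ is bounded in $C^\infty$. Let $e^j_\omega$ be the $j$th column of
$\omega^{(3-d)/2}\chi G_\omega(x-\cdot)$, and put
\[
k(\omega,\omega')=\sum_{\alpha,\alpha'}\la c_\alpha\omega-c_{\alpha'}\omega'\ra^{-2}.
\]

\begin{lemma}\label{L5}
For $\mathcal A$ as above and $\omega,\omega'\ge1$,
\[
(\omega\omega')^\sigma\big(|\la\mathcal Ae^i_\omega,\overline{e^j_{\omega'}}\ra|
+|\la\mathcal Ae^i_\omega,e^j_{\omega'}\ra|\big)\lesssim k(\omega,\omega').
\]
Moreover, $\omega^m\sum_j\la Ce^j_\omega,\overline{e^j_\omega}\ra=T(x)+O(\omega^{-1})$.
\end{lemma}

\begin{proof}
By \eqref{b6} and \eqref{b10}, the first expression is bounded by
$(\omega'/\omega)^\sigma$ times a sum of integrals with the phases
$(c_\alpha\omega\pm c_{\alpha'}\omega')r$ and amplitudes bounded in $C_0^\infty$.
Each integral is $O(\la c_\alpha\omega-c_{\alpha'}\omega'\ra^{-n})$ for every $n$,
while $(\omega'/\omega)^\sigma\lesssim
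\la c_\alpha\omega-c_{\alpha'}\omega'\ra^{|\sigma|}$.

For $\mathcal A=C$ and $\omega'=\omega$, the terms with $\alpha\ne\alpha'$ decay
rapidly because $c_\rp\ne c_\rs$. The remaining terms add up to
$|\gamma|^2\sum_\alpha c_\alpha^{d+1-m}\,{\rm tr}P_\alpha\int\phi\,r^{1-d}dy
+O(\omega^{-1})$, which is $T(x)+O(\omega^{-1})$.
\end{proof}

\section{The direct scattering problem}

We start with a weak unique continuation property. The shift of the Sobolev index
in its proof is a known technique; see, e.g., \cite{ST}.

\begin{lemma}\label{L6}
If $u\in H^1$ has compact support and $(L+M)u=Eu$ for some $E\in\R$, then $u=0$.
\end{lemma}

\begin{proof}
Let $B$ be a ball containing ${\rm supp}\,u$. Take $y_0\notin\overline B$,
$\varphi=|y-y_0|^2$, and $\Delta_\tau=e^{\tau\varphi}\Delta e^{-\tau\varphi}$. The
classical Carleman estimate \cite{LRL} states that
$\|g\|_{2,\tau}\lesssim\tau^{1/2}\|\Delta_\tau g\|_0$ for large $\tau$ and for $g$
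supported in a fixed compact set not containing $y_0$.

Let $g$ be supported in $B$. Apply this estimate to $\psi J^\sigma g$, where
$J=(\tau^2-\Delta)^{1/2}$ and $\psi\in C_0^\infty(\R^d\setminus\{y_0\})$ equals one
near $\overline B$. The pseudo-differential calculus with a parameter gives
\[
\|[\Delta_\tau,\psi J^\sigma]g\|_0+\|(1-\psi)J^\sigma g\|_{2,\tau}
\lesssim\tau^{-1}\|g\|_{\sigma+2,\tau}.
\]
These errors are absorbed for large $\tau$, and we get
$\|g\|_{\sigma+2,\tau}\lesssim\tau^{1/2}\|\Delta_\tau g\|_{\sigma,\tau}$ for each
$\sigma\in\R$.

The second-order differential operator $L'$ with the symbol
$|\xi|^2\sum_\alpha c_\alpha^2P_\alpha(\xi)$ satisfies $L'L=\Delta^2I$. Thus
$u_\tau=e^{\tau\varphi}u$ solves
$\Delta_\tau^2u_\tau=e^{\tau\varphi}L'e^{-\tau\varphi}(E-M)u_\tau$. Using the last
estimate with $\sigma=-1$ and $\sigma=-3$, and then \eqref{b1}, we obtain
\[
\|u_\tau\|_{1,\tau}\lesssim\tau\|\Delta_\tau^2u_\tau\|_{-3,\tau}
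\lesssim\tau\|(E-M)u_\tau\|_{-1,\tau}\lesssim\tau^{-\delta}\|u_\tau\|_{1,\tau}.
\]
Taking $\tau$ large gives $u=0$.
\end{proof}

We measure sources in the norm
\[
\tn g_\sigma=\begin{cases}\|g\|_\sigma,&\sigma\ge0,\\
\|g\|_{\sigma,\omega},&\sigma<0.\end{cases}
\]
It is at most $\|g\|_\sigma$, and the two norms are equivalent for bounded
$\omega$.

\begin{theorem}\label{T3}
Let $\omega\ge1$, $-s-2\le\sigma\le s$, and $g\in H^\sigma_D$. The problem
\eqref{a1}--\eqref{a2} with the source $g$ has a unique solution
$u[g]\in H^{\sigma+2}_{\rm loc}$. It satisfies
\begin{equation}\label{c1}
u[g]=-G_\omega*(g+h),\qquad h=Mu[g],
\end{equation}
and
\begin{equation}\label{c2}
\tn h_\sigma\lesssim\omega^{-\delta}\|\mathcal B_\omega g\|_\sigma.
\end{equation}
\end{theorem}

\begin{proof}
A radiating solution of $(L-\omega^2)u=0$ in $\R^d$ vanishes. So the problem is
equivalent to the Lippmann--Schwinger equation \eqref{c1}. Choose
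$\zeta\in C_0^\infty$ equal to one near $\overline D-\overline D$. Put
$R_\omega g=(\zeta G_\omega)*g$ and $K_\omega=MR_\omega$, acting on all of
$H^\sigma$. The range of $K_\omega$ consists of distributions supported in
${\rm supp}\,M$, and \eqref{c1} amounts to
\[
(I+K_\omega)h=-K_\omega g.
\]
Combine Lemma \ref{L4} with \eqref{b1} for $N=\omega$ if $\sigma<0$, and with
\eqref{b2} if $\sigma\ge0$. In both cases,
\begin{equation}\label{c3}
\tn{K_\omega g}_\sigma\lesssim\omega^{-\delta}\tn{\mathcal B_\omega g}_\sigma
\lesssim\omega^{-\delta}\tn g_\sigma.
\end{equation}
It remains to bound $(I+K_\omega)^{-1}$ in the norm $\tn\cdot_\sigma$, uniformly in
$\omega\ge1$. For large $\omega$, the Neumann series does this.

By Lemma \ref{L1}, $K_\omega$ is compact. It is norm continuous in $\omega$,
because $M:H^{\sigma+2}\to H^\sigma$ is compact and the adjoint of
$R_\omega:H^\sigma\to H^{\sigma+2}$ is strongly continuous. So it suffices to prove
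invertibility for each fixed $\omega$.

Suppose that $h\in H^{-1}$ and $h=-K_\omega h$. Then
$u=-G_\omega*h\in H^1_{\rm loc}$ satisfies $Mu=h$. Since $\la Mu,\overline u\ra$ is
real,
\[
0={\rm Im}\,\la G_\omega*h,\overline h\ra
=\frac{\pi}{(2\pi)^d}\sum_\alpha\frac{c_\alpha^2}{2\kappa_\alpha}
\int_{|\xi|=\kappa_\alpha}|P_\alpha\hat h|^2\,dS.
\]
Thus both far-field patterns of $u$ vanish. By Rellich's lemma $u$ has compact
support, and Lemma \ref{L6} gives $u=0$ and $h=0$. The Fredholm alternative now
shows that $I+K_\omega$ is invertible on $H^\sigma$ for $\sigma\ge-1$. For
$\sigma<-1$, it has index zero and its closed range contains the dense subspace
$H^{-1}$, so it is again invertible.
\end{proof}

By Theorem \ref{T3}, there is a matrix $v_{x,\omega}\in H^{s+2}_D$, depending
continuously on $(x,\omega)\in U\times[1,\infty)$, such that
\begin{equation}\label{c4}
u[\chi_0g](x,\omega)=\la g,v_{x,\omega}\ra,\qquad g\in H^{-s-2}.
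\end{equation}
If $m>d-4-2s$, then $f\in H^{-s-2}_D$ almost surely, and $u=u[f]$. If only
$m\ge-4-2s$, we define $u(x,\omega)=\la f,v_{x,\omega}\ra$ by \eqref{b5} and take a
jointly measurable version. The two definitions agree when both apply. For an even
mollifier $\varrho_\varepsilon$ and small $\varepsilon$,
\begin{equation}\label{c5}
u_\varepsilon(x,\omega):=u[\varrho_\varepsilon*f](x,\omega)
=\la f,\varrho_\varepsilon*v_{x,\omega}\ra.
\end{equation}
Hence $u_\varepsilon(x,\omega)\to u(x,\omega)$ in mean square whenever
$m\ge-4-2s$.

\section{Born approximation}

For a source $g$ supported in $\overline D$, let $F_\omega g=-(G_\omega*g)|_U$ be
the field radiated in the absence of the load. We first collect deterministic
bounds.

\begin{lemma}\label{L7}
For $\sigma\in\R$ and $g\in H^\sigma_D$,
\begin{align}
|F_\omega g(x)|&\lesssim\omega^{\frac{d-3}2-\sigma}\tn g_\sigma,\label{d1}\\
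\|F_\omega g\|_{L^2(U)}&\lesssim\omega^{-1-\sigma}\tn{\mathcal B_\omega g}_\sigma,
\label{d2}\\
\int_1^\infty\omega^{2\sigma+2}\|F_\omega g\|^2_{L^2(U)}d\omega&\lesssim\|g\|_\sigma^2,
\label{d3}\\
\int_1^\infty\omega^{2\sigma+3-d}|F_\omega g(x)|^2d\omega&\lesssim\|g\|_\sigma^2.
\label{d4}
\end{align}
\end{lemma}

\begin{proof}
The Fourier weight of $\tn\cdot_\sigma$ is comparable to $\omega^\sigma$ on the
shell $\kappa_\rp/2\le|\xi|\le2\kappa_\rs$, and it is
$\gtrsim(\omega+|\xi|)^{-|\sigma|}$ everywhere. The components of $F_\omega g(x)$
are $-\omega^{(d-3)/2}\la g,e^j_\omega\ra$. The function $e^j_\omega$ is bounded in
$L^2$, and off the shell its Fourier transform is $O((\omega+|\xi|)^{-n})$ for
every $n$. This proves \eqref{d1}.

Next, $F_\omega g=-(\zeta G_\omega)*g$ on $U$ if
$\zeta\in C_0^\infty(\R^d\setminus\{0\})$ equals one near
$\overline U-\overline D$. On the shell,
$|\widehat{\zeta G_\omega}|\lesssim\omega^{-1}\beta_\omega$ by Lemma \ref{L4}. Off
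the shell it is $O((\omega+|\xi|)^{-n})$ by \eqref{b6}. This proves \eqref{d2}, and
\eqref{d3} follows from \eqref{b8}.

Finally, consider the map $g\mapsto\omega^\sigma\la g,e^j_\omega\ra$ from
$H^\sigma$ to $L^2(1,\infty)$. Its product with its adjoint has the kernel
$(\omega\omega')^\sigma\la(1-\Delta)^{-\sigma}e^j_\omega,\overline{e^j_{\omega'}}\ra$.
Lemma \ref{L5} and Schur's test give \eqref{d4}.
\end{proof}

Let $I_Q^0$ be defined like $I_Q$, with $F_\omega f$ in place of $u$. The following
theorem extends the results of \cite{LHL} to all orders, by the customary variance
argument.

\begin{theorem}\label{T4}
Let $m\in\R$. For every $x\in U$, $I^0_Q(x)\to T(x)$ almost surely. Moreover,
almost surely, $I_Q^0\to T$ almost everywhere in $U$ and in $L^1(U)$.
\end{theorem}

\begin{proof}
Put $Y_j(\omega)=\omega^{m/2}\la f,e^j_\omega\ra$, so that $I_Q^0(x)$ is the mean
of $\sum_j|Y_j|^2$ over $[1,Q]$. By Lemma \ref{L5},
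$\E I_Q^0(x)=T(x)+O(Q^{-1}\log Q)$ for $Q\ge2$. Isserlis' formula and the same
lemma give
\begin{align*}
{\rm Cov}\big(|Y_i(\omega)|^2,|Y_j(\omega')|^2\big)
&=|\E Y_i(\omega)\overline{Y_j(\omega')}|^2+|\E Y_i(\omega)Y_j(\omega')|^2\\
&\lesssim k(\omega,\omega')^2.
\end{align*}
Hence $\E|I_Q^0(x)-T(x)|^2\lesssim Q^{-1}$. Therefore
$\sum_{n\ge2}|I^0_{n^2}(x)-T(x)|^2$ has finite expectation, and so does its
integral over $U$. This proves the assertions along $Q=n^2$. They follow for all
$Q$, since $(Q-1)I_Q^0$ is nondecreasing and $(n+1)^2/n^2\to1$.
\end{proof}

\begin{remark}\label{R1}\rm
For $d=2$ we get $a=\frac1{8\pi}(c_\rp^{3-m}+c_\rs^{3-m})$, whereas the factor
$\frac1{32\pi}$ is printed in the arXiv version of \cite{LL}. With our
normalization of symbols, the value can be checked on white noise. If $C=\phi I$,
then $\E|F_\omega f(x)|^2=\int\phi(y)|G_\omega(x-y)|^2dy$ with the Frobenius norm,
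and $|\Phi_\kappa(z)|^2\sim(8\pi\kappa|z|)^{-1}$.
\end{remark}

\section{The analysis of the remainder}

On $U$, write $u[g]=F_\omega g+S_\omega g$. By \eqref{c1}, we have
$S_\omega g=F_\omega h$.

\begin{lemma}\label{L8}
For $-s-2\le\sigma\le s$ and $g\in H^\sigma_D$,
\begin{align}
\int_1^\infty\omega^{2\sigma+2+2\delta}\|S_\omega g\|_{L^2(U)}^2d\omega
&\lesssim\|g\|_\sigma^2,\label{e1}\\
\int_1^\infty\omega^{2\sigma+3-d+2\delta}|S_\omega g(x)|^2d\omega
&\lesssim\|g\|_\sigma^2.\label{e2}
\end{align}
For $-s-2\le\sigma\le s+1$ and $g\in H^\sigma_D$,
\begin{equation}\label{e3}
|S_\omega g(x)|\lesssim\omega^{\frac{d-3}2-\sigma-\delta}\|g\|_\sigma.
\end{equation}
\end{lemma}

\begin{proof}
For $\sigma\le s$, the estimates \eqref{d1}, \eqref{d2}, and \eqref{c2} give
\[
\omega^{\frac{3-d}2}|S_\omega g(x)|+\omega\|S_\omega g\|_{L^2(U)}
\lesssim\omega^{-\sigma-\delta}\|\mathcal B_\omega g\|_\sigma.
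\]
Now apply \eqref{b8}. For $s<\sigma\le s+1$, use this bound with the index $s$,
together with $\beta_\omega\lesssim(\la\xi\ra/\omega)^{\sigma-s}$.
\end{proof}

To reach smoother sources, let $g\in H^{-s}_D$. The radiating solution with the
source $(L+M-\omega^2)g$ is $-g$, which vanishes on $U$. The same holds with $M=0$.
Hence, on $U$, we have $\omega^2u[g]=u[Lg+Mg]$ and
$\omega^2F_\omega g=F_\omega(Lg)$. Subtracting gives
\begin{equation}\label{e4}
\omega^2S_\omega g=F_\omega(Mg)+S_\omega(Lg+Mg).
\end{equation}

\begin{theorem}\label{T5}
For $-s-2\le\sigma\le s+2-\delta$ and $g\in H^\sigma$,
\[
\int_1^\infty\omega^{2\sigma+2+2\delta}\|S_\omega(\chi_0g)\|_{L^2(U)}^2d\omega
\lesssim\|g\|_\sigma^2.
\]
\end{theorem}

\begin{proof}
The case $\sigma=-s-2$ is contained in \eqref{e1}. Let $\sigma=s+2-\delta$, so that
the weight is $\omega^{2s+6}$, and put $g_0=\chi_0g$. We have $\sigma\ge-s$,
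$Lg_0\in H^{s-\delta}_D$, and $Mg_0\in H^s_D$ by \eqref{b3}. By \eqref{e4}, it is
enough to bound
\[
\int_1^\infty\omega^{2s+2}\big(\|F_\omega(Mg_0)\|_{L^2(U)}^2
+\|S_\omega(Lg_0+Mg_0)\|_{L^2(U)}^2\big)d\omega.
\]
This is done by \eqref{d3} with the index $s$ and \eqref{e1} with the index
$s-\delta$. Complex interpolation between weighted $L^2$ spaces gives the
intermediate values of $\sigma$.
\end{proof}

For a prescribed point, we use the randomness of $f$. Put
$w_{x,\omega}=v_{x,\omega}+\chi_0G_\omega(x-\cdot)$. Then
$S_\omega(\chi_0g)(x)=\la g,w_{x,\omega}\ra$ and
$u(x,\omega)-F_\omega f(x)=\la f,w_{x,\omega}\ra$.

\begin{theorem}\label{T6}
For $-4-2s\le m\le5+2s$,
\[
\sup_{x\in U}\int_1^\infty\omega^{m+2-d}\|w_{x,\omega}\|_{-m/2}^2\,d\omega<\infty.
\]
\end{theorem}

\begin{proof}
The Fourier weight $(\omega/\la\xi\ra)^m$ is at most the sum of its values at the
two endpoints, so we need only treat these. We omit the subscripts $x,\omega$. By
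duality, \eqref{e3} gives
\begin{equation}\label{e5}
\|w\|_{-\sigma}\lesssim\omega^{\frac{d-3}2-\sigma-\delta},\qquad-s-2\le\sigma\le s+1.
\end{equation}
For $m=-4-2s$, the integrand is therefore $O(\omega^{-1-2\delta})$.

Let $m=5+2s$. Applying \eqref{e4} to $\chi_0g$ with $g$ smooth, we obtain
\[
\omega^2w=w'+Mv,\qquad\la g,w'\ra=S_\omega(L(\chi_0g))(x).
\]
We must integrate $\|w'\|^2_{-m/2}$ and $\|Mv\|^2_{-m/2}$ against
$\omega^{2s+3-d}$. By \eqref{e3} with $\sigma=s+\frac12=\frac m2-2$, we have
$\|w'\|_{-m/2}\lesssim\omega^{\frac{d-4}2-s-\delta}$. So the first integrand is
$O(\omega^{-1-2\delta})$.

The entries of $\widehat{Mv}(\xi)$ are the components of
$u[e^{-\ri y\cdot\xi}M^j](x,\omega)$, where $M^j$ is a column of $M$. We apply
\eqref{d4} and \eqref{e2} with $\sigma=s$ for each fixed $\xi$, and find
\begin{align*}
\int_1^\infty\omega^{2s+3-d}\|Mv\|^2_{-m/2}\,d\omega
&\lesssim\int\la\xi\ra^{-m}\|e^{-\ri y\cdot\xi}M\|_s^2\,d\xi\\
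&\lesssim\int|\widehat M(\eta)|^2\int\la\xi\ra^{-m}\la\eta-\xi\ra^{2s}d\xi\,d\eta.
\end{align*}
It suffices to show that the inner integral is $O(\la\eta\ra^{2s})$. If $s\ge0$,
this follows from $\la\eta-\xi\ra^{2s}\lesssim\la\eta\ra^{2s}\la\xi\ra^{2s}$ and
$m-2s=5>d$. If $-1<s<0$, then $m>3\ge d$ and $2s>-d$. The region
$|\eta-\xi|\ge|\eta|/2$ contributes $O(\la\eta\ra^{2s})$, and its complement
contributes $O(\la\eta\ra^{d+2s-m})$. Since $M\in H^s$, the proof is complete.
\end{proof}

We can now prove the first main result. The passage from integrability to a
vanishing average is taken from \cite{LPS, LL}.

{\em Proof of Theorem \ref{T1}.}
Put
\[
\mathcal J(x)=\int_1^\infty\omega^{m+2-d}|u(x,\omega)-F_\omega f(x)|^2d\omega.
\]
The triangle inequality in $L^2(1,Q)$ gives, for $Q\ge2$,
\[
\Big|\sqrt{I_Q(x)}-\sqrt{I_Q^0(x)}\Big|^2
\le2\int_1^\infty\min\Big\{1,\frac\omega Q\Big\}\omega^{m+2-d}|u-F_\omega f|^2d\omega.
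\]
By dominated convergence, the right-hand side tends to zero wherever
$\mathcal J(x)<\infty$. It also tends to zero in $L^1(U)$ if
$\mathcal J\in L^1(U)$. In view of Theorem \ref{T4}, it remains to verify these two
conditions.

Suppose that $-4-2s\le m\le5+2s$. Then $\sup_x\E\mathcal J(x)<\infty$ by \eqref{b5}
and Theorem \ref{T6}. This proves (b), and the convergence in (a) for these $m$.

Suppose that $d-4-2s<m\le d+4+2s$, and let
$\sigma=\max\{\frac{m-d}2-\delta,-s-2\}$. Then $\sigma<\frac{m-d}2$,
$\sigma\le s+2-\delta$, and $m+2-d\le2\sigma+2+2\delta$. By Lemma \ref{L2} and
Theorem \ref{T5},
\[
\|\mathcal J\|_{L^1(U)}\lesssim\|f\|_\sigma^2<\infty.
\]
The null events of Lemma \ref{L2} and Theorem \ref{T4} do not involve $M$. This
proves (c). The two ranges overlap, so the convergence in (a) is proved.

The injectivity of $\phi\mapsto T|_U$ is known \cite{LHL}; we include the short
argument. Let $\phi$ be a difference of two strengths for which $T=0$ in $U$. We
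have $\Delta_xr^{-n}=n(n+2-d)r^{-n-2}$, and the coefficient is nonzero for
$n=d-1+2j$. Thus $\int\phi\,r^{1-d-2j}dy=0$ for all $j\ge0$ and $x\in U$.
Approximating by polynomials in $r^{-2}$ gives $\int\phi\,e^{-r^2}dy=0$ for
$x\in U$. The left-hand side is real analytic in $x$, so it vanishes on $\R^d$.
Taking the Fourier transform yields $\phi=0$.
\endproof

\section{Optimality of the range}

In each part of the proof of Theorem \ref{T2} we choose $\sigma>s$ and a function
$q$ which lies in $H^{s',p}$ for all $s'<\sigma$ and $2\le p<\infty$. We then apply
the preceding sections to $M=qI$, with $s'$ in place of $s$, with $p$ large, and
with
\[
\delta=\tfrac12\min\{1,s+1\},\qquad\max\{s,\sigma-\delta\}<s'<\sigma.
\]
Fix a real $\psi_0\in C_0^\infty(D)$ equal to one near the support of $f$. Since
$\phi\not\equiv0$, some pairing $\la f,\psi\ra$ has positive variance. So $f\ne0$
almost surely.

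{\em Proof of Theorem \ref{T2}{\rm(a)}.}
Choose $s<\sigma<\frac{m-d}2-2$ and let $\tau=\sigma+\frac d2>0$. Set
\[
q=\psi_0(1-\Delta)^{-\tau/2}W,
\]
where $W$ is a white noise independent of $f$. By Lemma \ref{L2}, $q$ has the
required regularity almost surely. Choose
$\sigma<\sigma'<\min\{s'+\delta,\frac{m-d}2-2\}$. Almost surely
$f\in H^{\sigma'+2}$, and by \eqref{e4},
\[
\omega^2u-F_\omega(qf)=F_\omega(Lf)+S_\omega(Lf+qf).
\]
Here $Lf\in H^{\sigma'}$ and $Lf+qf\in H^{s'}$. By \eqref{d3} and \eqref{e1},
almost surely and for almost every $x$,
\begin{equation}\label{f1}
\int_Q^{2Q}|\omega^2u(x,\omega)-F_\omega(qf)(x)|^2d\omega=O(Q^{-2-2\sigma'}).
\end{equation}

Now fix $x$ and condition on $f$; the constants below may depend on $f$. The vector
$F_\omega(qf)(x)$ is centered Gaussian with second moment
$\|g_\omega\|_{-\tau}^2$, where $g_\omega=G_\omega(x-\cdot)f$. By \eqref{b6} and
\eqref{b7}, we have $\|g_\omega\|_0\gtrsim\omega^{(d-3)/2}$ and
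$\|g_\omega\|_1\lesssim\omega^{(d-1)/2}$ for large $\omega$. Interpolation gives
\[
\|g_\omega\|_{-\tau}\ge\|g_\omega\|_0^{1+\tau}\|g_\omega\|_1^{-\tau}
\gtrsim\omega^{-\frac32-\sigma}.
\]
Thus $X_Q=\int_Q^{2Q}|F_\omega(qf)(x)|^2d\omega$ has conditional mean
$\gtrsim Q^{-2-2\sigma}$. By Lemma \ref{L3} and the Borel--Cantelli lemma, almost
surely $X_Q\gtrsim Q^{-2-\sigma-\sigma'}$ for all large $Q=2^j$. This dominates
\eqref{f1}, so that
\[
I_{2Q}(x)\gtrsim Q^{m-d-4-\sigma-\sigma'}\to\infty.
\]
Since $(Q-1)I_Q$ is nondecreasing, $I_Q(x)\to\infty$ along all $Q$. By Fubini's
theorem, almost every sample of $q$ is a deterministic load with the required
property.
\endproof

For the other two parts, let $x$ be the given point and $r=|x-y|$. Put
$\Lambda=(c_\rs/c_\rp)^2$, $N_j=\Lambda^j$, and
\begin{equation}\label{f2}
q=\psi_0\sum_{k\ge1}N_k^{-\sigma}\cos(N_kr).
\end{equation}
We have $\|\psi_0\cos(Nr)\|_{H^{s',p}}\lesssim N^{s'}$ for integers $s'\ge-1$, and
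hence for all real $s'\ge-1$ by interpolation. So $q$ has the required regularity.

\begin{lemma}\label{L9}
Let $t>|\sigma|$. As $j\to\infty$, uniformly for $g$ in bounded subsets of $H^t_D$
and for bounded $\rho$,
\begin{align*}
N_j^\sigma\la q,g\,e^{\ri(N_j+\rho)r}\ra&=\tfrac12\int\psi_0\,g\,e^{\ri\rho r}dy+o(1),\\
N_j^\sigma\la q,g\,e^{\ri\Lambda^{-1/2}(N_j+\rho)r}\ra&=o(1).
\end{align*}
\end{lemma}

\begin{proof}
Expand the cosines into exponentials. Apart from the displayed main term, each
resulting frequency has modulus $\gtrsim\max\{N_j,N_k\}$. By \eqref{b9}, these
terms contribute at most a constant times
$\sum_k(N_j/N_k)^\sigma\max\{N_j,N_k\}^{-t}\lesssim jN_j^{|\sigma|-t}$.
\end{proof}

{\em Proof of Theorem \ref{T2}{\rm(b)}.}
Use \eqref{f2} with $s<\sigma<\frac{m-5}2$. Fix a real unit vector $z$, and let
\[
\psi=\chi e^{-\ri\rho_0r}r^{\frac{1-d}2}P_\rs(x-y)z,\qquad g=C\psi,\qquad
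\Theta(\rho)=\int e^{\ri\rho r}r^{\frac{1-d}2}P_\rs(x-y)g\,dy.
\]
The function $g$ is smooth, and $\psi_0=1$ on its support. By \eqref{b10},
\[
z\cdot\Theta(\rho_0)=\la C\psi,\overline\psi\ra
=\rho_0^{-m}\Big(\int\phi\,r^{1-d}|P_\rs z|^2dy+O(\rho_0^{-1})\Big).
\]
We fix $\rho_0$ so large that this is positive. Then $|\Theta|$ is bounded below on
an interval around $\rho_0$.

Let $\kappa_\rs=N_j+\rho$ with $\rho$ in that interval. By \eqref{e4},
\[
\omega^2u[g]=F_\omega(qg)+F_\omega(Lg)+S_\omega(Lg+qg).
\]
At $x$, the last two terms are $O(\omega^{\frac{d-3}2-s'-\delta})$ by \eqref{d1}
and \eqref{e3}, and $s'+\delta>\sigma$. By \eqref{b6} and Lemma \ref{L9},
\[
F_\omega(qg)(x)=-\omega^{\frac{d-3}2}N_j^{-\sigma}
\Big(\tfrac12\gamma\,c_\rs^{\frac{d+1}2}\Theta(\rho)+o(1)\Big).
\]
Hence $|u[g](x,\omega)|^2\gtrsim N_j^{d-7-2\sigma}$ on a frequency interval of
fixed length.

Since $\E\big(u(x,\omega)\la f,\psi\ra\big)=\la C\psi,v_{x,\omega}\ra
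=u[g](x,\omega)$, the Cauchy--Schwarz inequality gives the same lower bound for
$\E|u(x,\omega)|^2$. With $Q_j=2N_j/c_\rs$, it follows that
$\E I_{Q_j}(x)\gtrsim N_j^{m-5-2\sigma}$, which grows geometrically. Lemma \ref{L3}
and the Borel--Cantelli lemma give $I_{Q_j}(x)\to\infty$ almost surely. The
monotonicity of $(Q-1)I_Q$ completes the proof.
\endproof

{\em Proof of Theorem \ref{T2}{\rm(c)}.}
Use \eqref{f2} with $\sigma=-\frac m2-2>s$. Then
$v=v_{x,\omega}\in H^{s'+2}\subset H^{\sigma+3/2}$. Choose a ball $B$ and a real
cutoff $\chi_B$ which equals one on $B$ and is compactly supported in $\{\phi>0\}$.
For small $c>0$, the operator $C-c\chi_B(1-\Delta)^{-m/2}\chi_B$ has a nonnegative
scalar principal symbol. The sharp G\aa rding inequality
\cite[Theorem 18.1.14]{Ho} and \eqref{c5} give
\[
\|\chi_B(\varrho_\varepsilon*v)\|_{\sigma+2}^2
\lesssim\E|u_\varepsilon(x,\omega)|^2+\|v\|^2_{\sigma+3/2}.
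\]
Suppose that $\E|u_\varepsilon(x,\omega)|^2$ stays bounded along a sequence
$\varepsilon\to0$. Then $\chi_Bv\in H^{\sigma+2}$.

For $g\in C_0^\infty(B)$, the source $(L+M-\omega^2)g$ produces no field at $x$.
By \eqref{c4}, this means that $qv=(\omega^2-L)v$ in $B$. Thus
$\psi qv\in H^\sigma$ for each $\psi\in C_0^\infty(B)$. The functionals
$N^\sigma\la\,\cdot\,,\chi e^{\ri Nr}\ra$ are uniformly bounded on $H^\sigma$ by
\eqref{b9}, and they tend to zero on test functions. Therefore
$N_j^\sigma\la q,\psi ve^{\ri N_jr}\ra\to0$. By Lemma \ref{L9} with
$t=s'+2>|\sigma|$, the limit is also $\frac12\int\psi v\,dy$. Hence $v=0$ in $B$.

On the other hand, $v=w-G_\omega(x-\cdot)$ in $B$. By \eqref{e5} with the index
zero and by \eqref{b7}, it cannot vanish there when $\omega$ is large. So
$\E|u_\varepsilon(x,\omega)|^2\to\infty$, and Lemma \ref{L3} gives the divergence
in probability.
\endproof

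Above the range of Theorem \ref{T1}, the averaged amplitude can be infinite, but
the displacement still contains $\phi$. This follows from the familiar
eigenfunction argument for multi-frequency source problems; compare \cite{EV}.

\begin{proposition}\label{P1}
Let Assumptions \ref{A1} and \ref{A2} hold with $m>d$. Suppose that $M$ is known
and that $U$ meets the unbounded component of $\R^d\setminus\overline D$. Then,
almost surely, $u|_{U\times[1,\infty)}$ determines $f$ and $\phi$.
\end{proposition}

\begin{proof}
We have $f\in H^0_D$ almost surely. Let $g\in H^0_D$ and suppose that $u[g]=0$ on
$U\times[1,\infty)$. By analyticity in $x$, we have $u[g]\in H^1_0(B)$ for a fixed
ball $B\supset\overline D$. By \eqref{b1}, the form of $L+M$ on $H_0^1(B)$ is closed
and bounded below. It defines a self-adjoint operator $H$ with compact resolvent,
and $(H-\omega^2)u[g]=-g$ for all $\omega\ge1$.

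Thus $g$ is orthogonal to every eigenfunction whose eigenvalue is at least one, and
is a finite sum of eigenfunctions. Its component in each eigenspace is a polynomial
in $H$ applied to $g$, so it is supported in $\overline D$. By Lemma \ref{L6}, every
component vanishes, and $g=0$. Therefore the data determine $f$, hence $F_\omega f$,
and hence $T|_U$ by Theorem \ref{T4}. As shown above, $T|_U$ determines $\phi$.
\end{proof}

Thus, for a known load and such a set $U$, the displacement determines $\phi$ for
every $m\ge-4-2s$.

\section{Conclusion}

We have found the exact range of orders in which the frequency-averaged amplitude of
a single realization recovers the strength of a random elastic source, in two and
three dimensions. For loads of Sobolev regularity $s>-1$, the range is
$[-4-2s,\,d+4+2s]$ at almost every point and $[-4-2s,\,5+2s]$ at a prescribed
point. Below these ranges the displacement need not exist. Above them, the
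radiation of $Mf$ can make the averages diverge.

Some questions remain. We do not claim that the integrability condition $(s+1)p>d$
is optimal. For $m>d+4+2s$, we do not know whether some other functional of the
amplitude determines $\phi$, or whether the displacement does so when $M$ is
unknown. Finally, a perturbation of the density enters the equation as $\omega^2M$.
It changes the rays and is not covered by the present method.

\end{document}
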